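\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{S^{d-1}}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\expo}{expo}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimM}{\overline{dim}_M}
\let\leq\leqslant
\let\geq\geqslant

\title{An Elementary Proof of the Dimension Formula\\
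for the Extreme Points\\
of a Random Countable Stable Zonotope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix \(d\geq2\) and \(0<\alpha<1\), and consider the zonotope
\[
    Z_\alpha=\bigoplus_{k=1}^{\infty}\Gamma_k^{-1/\alpha}[0,\eps_k]
\]
built from Poisson arrival times \(\Gamma_k\) and independent uniform
directions \(\eps_k\in\Sph\). We give a short proof of Kukushkin's theorem
that \(\dimH\ext Z_\alpha=(d-1)\alpha\) almost surely. The lower bound holds
because the Gauss map sends the extreme points onto the sphere and is
H\"older continuous of every order below \(\alpha\). The upper bound follows
from Dudley's sampling argument and is valid for every sequence of
directions. No theory of stable laws, Fourier analysis or potential theory
is needed. The proof also determines the packing and Minkowski dimensions,
and a refinement recovers the finiteness of the critical Hausdorff measure.
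\end{abstract}

\begin{center}
\begin{minipage}{0.88\textwidth}\small
\noindent\textbf{Keywords:} countable zonotope, extreme point, Hausdorff
dimension, Minkowski dimension, Gauss map, packing number.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:introduction}

The zonotope \(Z_\alpha\) is a basic example of a random convex body whose law
is stable under Minkowski addition. Such laws were studied by Gin\'e and
Hahn~\cite{gine1985} and later in~\cite{davydov2000,davydov2008}. Davydov and
Paulauskas~\cite{davydov2019} asked how large the set \(\ext Z_\alpha\) of
extreme points is. They showed, by comparison with a stable subordinator, that
its Hausdorff dimension is \(\alpha\) in the plane, and they conjectured the
value \((d-1)\alpha\) in \(\R^d\).

Kukushkin first obtained the upper bound
\(\alpha+d-2\)~\cite{kukushkin2025} and then proved the conjecture for uniform
directions~\cite{kukushkin2026}. His proof, the only one we know for
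\(d\geq3\), studies a stable random field that parametrizes the exposed
points. For the lower bound he estimates the characteristic function of a
projected increment, derives bounds on densities and negative moments, and
applies Frostman's criterion. For the upper bound he divides charts of the
sphere into cubes, subdivides each cube along the large jumps, and estimates
moments of a Poisson integral over the small ones.

We prove the same theorem by working with the convex body directly. There are
two simplifications. First, if \(x,y\) are boundary points with outer normals
\(u,v\), then every segment contributes a nonnegative amount to
\(\ip{x-y}{u-v}\). A single segment therefore bounds \(\|x-y\|\) from below,
and the law of the whole sum is not needed. Second, well separated extreme
points can be told apart by a short list of segments, so they are no more
numerous than the vertices of one finite zonotope. This replaces the covering
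construction and its moment estimates. The Poisson process enters only through
the law of large numbers.

Several ingredients are borrowed. The directions separating \(u\) from \(v\),
the distinction between long and short segments, and the count of regions in a
hyperplane arrangement all appear in~\cite{kukushkin2026}. The sampling
argument in Section~\ref{sec:upper} is Dudley's~\cite{dudley1978} method for
bounding the entropy of a Vapnik--Chervonenkis class.
Lemma~\ref{lem:monotone} is the usual monotonicity of outer normals, applied
to each summand. Lemma~\ref{lem:net} is a net argument of a kind familiar from
random hyperplane tessellations; see, for example,~\cite{jacques2013}.

\subsection{Notation and conventions}

We write \(\sigma\) for the uniform probability measure on \(\Sph\). Positive
constants \(c,C\) may depend on \(d\), on the exponents under consideration
and, outside the proof of Lemma~\ref{lem:net}, on the realization of
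\(Z_\alpha\). They never depend on points, indices or scales.

\subsection{Structure of the paper}

The theorem is stated in Section~\ref{sec:setup}.
Section~\ref{sec:parametrization} contains one geometric lemma for each bound,
and Sections~\ref{sec:lower} and~\ref{sec:upper} prove the bounds.
Consequences and extensions follow in Sections~\ref{sec:completion}
and~\ref{sec:discussion}. Appendix~\ref{app:log} concerns only the critical
measure and is not used for the main theorem. The textbook facts about convex
sets on which we rely are stated in Appendix~\ref{app:standard}.

\section{Problem setting and main result}\label{sec:setup}

\subsection{Random countable stable zonotope}

Let \(\Gamma_1<\Gamma_2<\cdots\) be the points of a unit-rate Poisson process
on \((0,\infty)\), and put \(\gamma_k=\Gamma_k^{-1/\alpha}\). Independently of
this process, take independent vectors \(\eps_k\) with law \(\sigma\). Since
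\(\Gamma_k/k\to1\) almost surely, we may assume throughout that
\begin{equation}\label{eq:lengths}
    c\,k^{-1/\alpha}\leq\gamma_k\leq C\,k^{-1/\alpha},\qquad k\geq1.
\end{equation}
The lengths are then summable, and the Minkowski series is the compact convex
set
\begin{equation}\label{eq:zonotope}
    Z_\alpha=\Bigl\{\sum_{k=1}^\infty t_k\gamma_k\eps_k:\
    0\leq t_k\leq1\Bigr\}.
\end{equation}
Put \(F_\alpha=\ext Z_\alpha\). We call \(u\in\Sph\) a \emph{normal} at
\(x\in Z_\alpha\) if \(x\) maximizes \(\ip{u}{\cdot}\) over \(Z_\alpha\).

\subsection{Dimension and packings}

We need two elementary facts about dimension~\cite{falconer2014}. If a map
\(g\) on \(A\) satisfies \(\|g(x)-g(y)\|\leq C\|x-y\|^\beta\), then taking
images of covers gives
\begin{equation}\label{eq:holder-dim}
    \dimH A\geq\beta\dimH g(A).
\end{equation}
Next, let \(M(r)\) be the largest number of points of \(F_\alpha\) at mutual
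distances at least \(r\). The balls of radius \(r\) about such a maximal
family cover \(F_\alpha\), so
\begin{equation}\label{eq:box}
    \dimH F_\alpha\leq\dimM F_\alpha
    =\limsup_{r\downarrow0}\frac{\log M(r)}{\log(1/r)},
\end{equation}
where \(\dimM\) is the upper Minkowski dimension.

\begin{theorem}[Main result; Kukushkin~\cite{kukushkin2026}]\label{thm:main}
For all \(d\geq2\) and \(0<\alpha<1\), with probability one,
\[
    \dimH F_\alpha=(d-1)\alpha.
\]
\end{theorem}

\subsection*{Idea of the proof}

Two normals at distance \(\theta\) are separated transversally by one of
roughly the first \(1/\theta\) hyperplanes \(\eps_k^\perp\). The corresponding
segment keeps their base points at least about \(\theta^{1/\alpha}\) apart.
This is a H\"older estimate for the normal, and~\eqref{eq:holder-dim} gives
the \emph{lower bound}.

An extreme point is coded by a sequence of zeros and ones
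in~\eqref{eq:zonotope}. About \(r^{-\alpha}\) randomly chosen coordinates
distinguish all members of an \(r\)-separated family, whereas \(n\)
coordinates show at most \(2n^{d-1}\) patterns. This gives the
\emph{upper bound}.

\section{Geometric parametrization}\label{sec:parametrization}

For each \(x\in Z_\alpha\), fix one representation
\(x=\sum_k t_k(x)\gamma_k\eps_k\) as in~\eqref{eq:zonotope}. The coefficients
can be varied independently, so a normal \(u\) at \(x\) satisfies
\begin{equation}\label{eq:coefficients}
    \ip{u}{\eps_k}>0\ \Longrightarrow\ t_k(x)=1,
    \qquad
    \ip{u}{\eps_k}<0\ \Longrightarrow\ t_k(x)=0.
\end{equation}

\begin{lemma}[one segment suffices]\label{lem:monotone}
Let \(u,v\) be normals at \(x,y\), respectively. If
\(\ip{u}{\eps_k}>0>\ip{v}{\eps_k}\), then
\[
    \ip{x-y}{u-v}\geq\gamma_k\ip{u-v}{\eps_k}.
\]
\end{lemma}

\begin{proof}
Put \(s_j=t_j(x)-t_j(y)\). By~\eqref{eq:coefficients}, we have
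\(s_j\ip{u}{\eps_j}\geq0\geq s_j\ip{v}{\eps_j}\) for all \(j\), and
\(s_k=1\). Hence all terms of
\(\ip{x-y}{u-v}=\sum_j\gamma_js_j\ip{u-v}{\eps_j}\) are nonnegative, and we
keep only the \(k\)th.
\end{proof}

\begin{lemma}[patterns of extreme points]\label{lem:patterns}
Let \(I\) be a nonempty set of at most \(n\) indices. For every
\(x\in F_\alpha\) there is \(u\in\R^d\) such that
\begin{equation}\label{eq:signs}
    t_k(x)\in\{0,1\},\qquad (2t_k(x)-1)\ip{u}{\eps_k}>0
    \qquad\text{for all }k\in I.
\end{equation}
The pattern \((t_k(x))_{k\in I}\) takes at most \(2n^{d-1}\) values as \(x\)
ranges over \(F_\alpha\).
\end{lemma}

\begin{proof}
Let the coefficients of \(x\) with indices in \(I\) range over \([0,1]\),
keeping the others fixed. This produces a polytope inside \(Z_\alpha\) that
contains \(x\). Being extreme, \(x\) is a vertex of this polytope, hence the
unique maximizer on it of some \(\ip{u}{\cdot}\). For \(k\in I\), it follows
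that \(\ip{u}{\eps_k}<0\) if \(t_k(x)<1\) and \(\ip{u}{\eps_k}>0\) if
\(t_k(x)>0\). This proves~\eqref{eq:signs}. Distinct patterns thus correspond
to distinct regions cut out by the hyperplanes \(\eps_k^\perp\), \(k\in I\),
and there are at most \(2n^{d-1}\) regions (Proposition~\ref{prop:regions}).
\end{proof}

\section{Lower bound}\label{sec:lower}

\subsection{Transversal directions}

\begin{lemma}[transversal directions]\label{lem:net}
Fix \(0<b<1\). Almost surely there is an integer \(n_0\geq1\) such that, for
every \(n\geq n_0\) and every orthonormal pair \((e,w)\), some \(k\leq n\)
satisfies
\begin{equation}\label{eq:net}
    |\ip{e}{\eps_k}|<2n^{-b},\qquad \ip{w}{\eps_k}>\tfrac12.
\end{equation}
\end{lemma}

\begin{proof}
Let \(n\) be so large that \(\delta=n^{-b}\leq1/4\). For an orthonormal pair
\((e,w)\), the strip
\[
    \{z\in\Sph:\ |\ip{e}{z}|<\delta,\ \ip{w}{z}>\tfrac34\}
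\]
has \(\sigma\)-measure at least \(c\delta\), with \(c=c(d)\). Indeed, it
contains all points \(e\sin\varphi+\omega\cos\varphi\) with
\(|\varphi|<\delta\) and \(\omega\) in the cap \(\{\ip{w}{\omega}>7/8\}\) of
the unit sphere of \(e^\perp\).

The orthonormal pairs form a bounded subset of \(\R^{2d}\), so this set
contains a \(\delta\)-net with at most \(C\delta^{-2d}\) elements. The
probability that the strip of some pair in the net misses all of
\(\eps_1,\ldots,\eps_n\) is at most
\[
    C\delta^{-2d}(1-c\delta)^n\leq Cn^{2db}\exp(-cn^{1-b}).
\]
This is summable in \(n\). By the Borel--Cantelli lemma, almost surely all
these strips are hit for all large \(n\). Passing from a pair in the net to a
pair within distance \(\delta\) changes each scalar product by at most
\(\delta\), which gives~\eqref{eq:net}.
\end{proof}

\subsection{The Gauss map}

\begin{theorem}[lower bound]\label{thm:lower}
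Fix \(0<b<1\). Almost surely,
\begin{equation}\label{eq:holder}
    \|u-v\|\leq C\|x-y\|^{b\alpha}
\end{equation}
whenever \(u,v\) are normals at \(x,y\in Z_\alpha\). Consequently,
\(\dimH F_\alpha\geq(d-1)\alpha\) almost surely.
\end{theorem}

\begin{proof}
Suppose that \(\theta=\|u-v\|>0\). The vectors \(u+v\) and \(u-v\) are
orthogonal, so \(u+v=\lambda e\) and \(u-v=\theta w\) for an orthonormal pair
\((e,w)\) and some \(\lambda\in[0,2]\). Lemma~\ref{lem:net} with
\(n=n_0\lceil(8/\theta)^{1/b}\rceil\) gives \(k\leq n\) such that
\[
    |\ip{u+v}{\eps_k}|<4n^{-b}\leq\theta/2<\ip{u-v}{\eps_k}.
\]
Hence \(\ip{u}{\eps_k}>0>\ip{v}{\eps_k}\). By Lemma~\ref{lem:monotone}
and~\eqref{eq:lengths},
\[
    \|x-y\|\geq\ip{x-y}{w}\geq\gamma_k/2\geq c\,n^{-1/\alpha}
    \geq c\,\theta^{1/(b\alpha)},
\]
which is~\eqref{eq:holder}.

Every \(x\in F_\alpha\) has a normal \(g(x)\), which is unique
by~\eqref{eq:holder}. The Gauss map \(g\colon F_\alpha\to\Sph\) is onto,
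because every linear functional attains its maximum at an extreme point.
Now~\eqref{eq:holder-dim} and~\eqref{eq:holder} give
\(\dimH F_\alpha\geq b\alpha(d-1)\). Let \(b\uparrow1\) along a sequence.
\end{proof}

\section{Upper bound}\label{sec:upper}

In this section the zonotope is fixed and its directions are arbitrary.
Probabilities refer only to auxiliary random indices.

\subsection{A random coordinate}

For \(0<r<1/2\), put \(L=\sum_k\min(1,\gamma_k/r)\). By~\eqref{eq:lengths} and
\(\alpha<1\),
\begin{equation}\label{eq:L}
    L\leq\int_0^\infty\min(1,Cs^{-1/\alpha}/r)\dd s\leq Cr^{-\alpha}.
\end{equation}
Let \(\kappa,\kappa_1,\kappa_2,\ldots\) be independent random indices, each
equal to \(k\) with probability \(\min(1,\gamma_k/r)/L\). If
\(x,y\in F_\alpha\) and \(\|x-y\|\geq r\), then the lengths \(\gamma_k\) with
\(t_k(x)\neq t_k(y)\) add up to at least \(r\). Therefore
\begin{equation}\label{eq:distinguish}
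    \Prob\{t_\kappa(x)\neq t_\kappa(y)\}
    =\frac1L\sum_{k:\,t_k(x)\neq t_k(y)}\min(1,\gamma_k/r)\geq\frac1L.
\end{equation}

\subsection{Counting separated points}

\begin{theorem}[upper bound]\label{thm:upper}
For any directions \(\eps_k\in\Sph\) and any lengths
\(0<\gamma_k\leq Ck^{-1/\alpha}\),
\[
    \dimM F_\alpha\leq(d-1)\alpha.
\]
\end{theorem}

\begin{proof}
Take \(m=M(r)\) points of \(F_\alpha\) at mutual distances at least \(r\),
where \(r\) is small enough that \(m\geq2\). Put \(n=\lceil2L\log m\rceil\).
By~\eqref{eq:distinguish}, the probability that some two of the points have
the same pattern on \(I=\{\kappa_1,\ldots,\kappa_n\}\) is at most
\(\binom m2e^{-n/L}<1\). So for some \(I\) all \(m\) patterns are distinct,
and Lemma~\ref{lem:patterns} gives \(m\leq2n^{d-1}\). Since \(Z_\alpha\) is
bounded, \(\log m\leq C\log(1/r)\). Together with~\eqref{eq:L}, this yields
\[
    M(r)\leq C\bigl(r^{-\alpha}\log(1/r)\bigr)^{d-1},
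\]
and the claim follows from~\eqref{eq:box}.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:lower} and~\ref{thm:upper}, almost surely
\[
    (d-1)\alpha\leq\dimH F_\alpha\leq\dimM F_\alpha\leq(d-1)\alpha.
    \qedhere
\]
\end{proof}

The same inequalities determine the packing and Minkowski dimensions, which
were left open in~\cite[Section~7]{kukushkin2026}. Write \(\expo Z_\alpha\)
for the set of exposed points, that is, the unique maximizers of linear
functionals.

\begin{corollary}[other dimensions and intermediate sets]\label{cor:all}
Almost surely, every set \(A\) with
\(\expo Z_\alpha\subset A\subset\overline{F_\alpha}\) has Hausdorff, packing
and Minkowski dimension \((d-1)\alpha\).
\end{corollary}

\begin{proof}
If \(u\) is orthogonal to no \(\eps_k\), then its maximizer is unique
by~\eqref{eq:coefficients}. Hence \(g(\expo Z_\alpha)\) has full measure in
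\(\Sph\), and the proof of Theorem~\ref{thm:lower} gives
\(\dimH A\geq(d-1)\alpha\). Closure preserves \(\dimM\), so
\(\dimM A\leq(d-1)\alpha\). The packing and lower Minkowski dimensions lie
between \(\dimH A\) and \(\dimM A\)~\cite{falconer2014}.
\end{proof}

\begin{corollary}[critical measure]\label{cor:measure}
Under the hypotheses of Theorem~\ref{thm:upper}, and in particular almost
surely, \(\mathcal H^{(d-1)\alpha}(\overline{F_\alpha})<\infty\).
\end{corollary}

\begin{proof}
The set \(\overline{F_\alpha}\) is covered by \(M(r)\) closed balls of radius
\(r\), and \(M(r)(2r)^{(d-1)\alpha}\) stays bounded as \(r\downarrow0\) by
Proposition~\ref{prop:sharp}.
\end{proof}

\begin{remark}[the parametrizing field]
The corollaries in~\cite{kukushkin2026} also treat the range of
\(X(u)=\sum_{k:\,\ip{u}{\eps_k}>0}\gamma_k\eps_k\) and its closure. These sets
are included above. Almost surely any \(d\) of the directions are linearly
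independent, so each face with normal \(u\) is a parallelotope, possibly a
point, having \(X(u)\) as a vertex. Thus
\(\expo Z_\alpha\subset X(\Sph)\subset F_\alpha\).
\end{remark}

\section{Discussion and open problems}\label{sec:discussion}

The upper bound and Corollary~\ref{cor:measure} hold for every spectral
measure, that is, for every law of the directions. The belt condition
of~\cite[Section~7]{kukushkin2026} is therefore not needed. The lower bound
uses that law only to bound the measure of a strip from below. Hence
Theorem~\ref{thm:main} remains true for any lengths
satisfying~\eqref{eq:lengths} and any independent directions whose common law
dominates a positive multiple of \(\sigma\).

By~\eqref{eq:holder}, the boundary of \(Z_\alpha\) almost surely has a unique
normal at each point, and the normal is H\"older continuous of every order
below \(\alpha\). No order above \(\alpha\) is possible,
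by~\eqref{eq:holder-dim} and Theorem~\ref{thm:upper}. Our argument does not
decide Kukushkin's conjecture that
\(\mathcal H^{(d-1)\alpha}(F_\alpha)=0\) for \(d\geq3\), nor does it identify
an exact gauge function.

\appendix

\section{Removing the logarithm}\label{app:log}

Haussler~\cite{haussler1995} removed the logarithm from Dudley's bound for
general Vapnik--Chervonenkis classes. We give a direct proof of the case
needed for Corollary~\ref{cor:measure}. Step~1 is the leave-one-out bound of
Vapnik and Chervonenkis for the maximal margin hyperplane~\cite{vapnik1974};
see also~\cite{bousquet2020}. Step~2 is the standard passage from a prediction
rule to a packing bound; compare~\cite{benedek1991}.

\begin{proposition}[packing bound]\label{prop:sharp}
Under the hypotheses of Theorem~\ref{thm:upper},
\(M(r)\leq Cr^{-(d-1)\alpha}\) for \(0<r<1/2\).
\end{proposition}

\begin{proof}
Use the random indices of Section~\ref{sec:upper}, now with
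\(n=\lceil4dL\rceil\). For \(x\in F_\alpha\), consider the half-spaces
\[
    H_k(x)=\{u\in\R^d:\ (2t_k(x)-1)\ip{u}{\eps_k}\geq1\}.
\]
By~\eqref{eq:signs}, any finitely many of them intersect. Let \(u_n(x)\) be
the point of \(\bigcap_{j\leq n}H_{\kappa_j}(x)\) nearest to the origin, and
put
\[
    p(x)=\Prob\{u_n(x)\notin H_{\kappa_{n+1}}(x)\mid
    \kappa_1,\ldots,\kappa_n\}.
\]

\step{Step 1: the mean of \(p(x)\).}
Fix \(\kappa_1,\ldots,\kappa_{n+1}\). The \(n+1\) half-spaces
\(H_{\kappa_j}(x)\) have a common point, but none in the open ball of radius
\(\|u_{n+1}(x)\|\) about the origin. By Helly's theorem, applied to the
half-spaces together with the ball, some \(d\) or fewer of the half-spaces
already have no common point in the ball. Deleting any other half-space leaves
the nearest point unchanged, and hence inside the deleted half-space. The
indices are exchangeable, so \(\mathbb E\,p(x)\leq d/(n+1)\leq1/(4L)\).

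\step{Step 2: counting.}
Take \(M(r)\) points of \(F_\alpha\) at mutual distances at least \(r\). By
Markov's inequality, each satisfies \(p(x)<1/(2L)\) with probability at least
\(1/2\). Fix \(\kappa_1,\ldots,\kappa_n\) for which at least half of the
points do so. Suppose that two of these points, \(x\) and \(y\), have the same
pattern on \(\{\kappa_1,\ldots,\kappa_n\}\). Then \(u_n(x)=u_n(y)\). Since
\(H_k(x)\) and \(H_k(y)\) are disjoint when \(t_k(x)\neq t_k(y)\), we get
\[
    \Prob\{t_\kappa(x)\neq t_\kappa(y)\}\leq p(x)+p(y)<1/L,
\]
contrary to~\eqref{eq:distinguish}. Thus \(M(r)/2\leq2n^{d-1}\) by
Lemma~\ref{lem:patterns}, and~\eqref{eq:L} finishes the proof.
\end{proof}

\section{Standard facts used in the proof}\label{app:standard}

\begin{proposition}[convex sets; see~\cite{schneider2014}]
Let \(K\subset\R^d\) be nonempty, compact and convex.
\begin{enumerate}
\item Every boundary point of \(K\), and so every extreme point, has a normal.
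\item Every linear functional attains its maximum over \(K\) at an extreme
point.
\item If \(K\) is a polytope, each of its extreme points is the unique
maximizer of some linear functional.
\end{enumerate}
\end{proposition}

\begin{proposition}[number of regions]\label{prop:regions}
The complement of at most \(n\) hyperplanes through the origin of \(\R^d\),
where \(n,d\geq1\), has at most \(2n^{d-1}\) components.
\end{proposition}

\begin{proof}
This is Schl\"afli's classical induction. The cases \(n=1\) and \(d=1\) are
clear. A new hyperplane adds one region for each region that the earlier
hyperplanes cut out inside it. The total is thus at most
\(2(n-1)^{d-1}+2(n-1)^{d-2}\leq2n^{d-1}\).
\end{proof}

The last fact is used only in Appendix~\ref{app:log}.

\begin{proposition}[Helly; see~\cite{schneider2014}]
A finite family of convex subsets of \(\R^d\) with empty intersection has a
subfamily of at most \(d+1\) members with empty intersection.
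\end{proposition}

\end{document}
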